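# A short proof of the Burdzy–Kulczycki–Schilling theorem on jump processes with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy, Kulczycki and Schilling proved that a stable process on the circle, with extra jumps governed by a memory variable, has a unique stationary distribution, and that this distribution is the product of a uniform law and a Gaussian law. We give a short elementary proof by expanding the transition kernel in the number of extra jumps. Reversing each term gives stationarity, and the one-jump term gives uniqueness. The proof uses no generator, requires only a continuous coefficient instead of a $C^3$ one, and applies to more general Lévy noise.

## 1. The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with Lebesgue measure of total mass $2\pi$. Let $W:\mathbb T\to\mathbb R$ be continuous, with $\int_{\mathbb T}W=0$ and $W\not\equiv0$. Put
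$$
q(y,s,x)=\big(s\,(W(y)-W(x))\big)_+,\qquad \lambda(y,s)=\int_{\mathbb T}q(y,s,x)\,dx .
$$
Let $X$ be a symmetric Lévy process on $\mathbb R$ with $X_0=0$. The *process with memory* started at $(y,s)\in\mathbb T\times\mathbb R$ is
$$
Y_t=y+X_t+(\text{sum of the extra jumps up to time }t),\qquad S_t=s+\int_0^tW(Y_r)\,dr .
$$
An extra jump occurs whenever $\int_0^t\lambda(Y_r,S_r)\,dr$ reaches a point of a rate-one Poisson process independent of $X$. An extra jump from a state $(y,s)$ sends $Y$ to a point drawn from the density $q(y,s,\cdot)/\lambda(y,s)$.

We have $|S_t|\le|s|+t\|W\|_\infty$ and $\lambda(y,s)\le4\pi\|W\|_\infty|s|$, so there are finitely many extra jumps in bounded time. Hence the transition kernels $P_t$ of $(Y,S)$ satisfy $P_t1=1$. A finite measure $\mu$ is *stationary* if $\mu P_t=\mu$ for all $t\ge0$.

**Theorem.** *Let $m(dy,ds)=\frac1{2\pi}e^{-\pi s^2}\,dy\,ds$.*

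*(a) The probability measure $m$ is stationary.*

*(b) If $X_1$ mod $2\pi$ has full support in $\mathbb T$, then $m$ is the only stationary probability measure.*

If $X$ is symmetric $\alpha$-stable with $0<\alpha<2$, then $X_1$ is a scale mixture of centred Gaussians [9, Proposition 1.3.1], so it has full support. With $Z_t=e^{iY_t}$ and $V(e^{iy})=W(y)$, the pair $(Z,S)$ is then the process constructed in [2, Section 2]. Thus the theorem contains the main result of [2] (Theorems 3.6 and 3.7 in the arXiv version).

### Previous work

Burdzy and White [4, Example 3.8] conjectured the form of the stationary law from a semi-discrete model. Burdzy, Kulczycki and Schilling [2] proved the theorem for symmetric stable $X$ and $W\in C^3$. I know of no other proof.

For stationarity, they identify the generator through uniform small-time estimates. They then show that $C_c^2$ is a core, using a smoothness theorem for stochastic flows from [3], and apply the theory of martingale problems. For uniqueness, they use the Lévy–Itô decomposition, a density bound at a stopping time, and the ergodic theorem. The later general results on invariant measures and cores in [6, 7] concern processes that move deterministically between isolated jumps.

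### What is new

The contribution is the proof, which dispenses with all the tools just listed. It uses Tonelli's theorem, changes of variables, the defining properties of a symmetric Lévy process, and the Jordan decomposition of a signed measure. As by-products, it removes the smoothness assumption on $W$, covers other noises such as Brownian motion, and gives the time-reversal identity (4).

Several ingredients have precedents.

- Identity (4) is an instance of skew detailed balance, or Yaglom reversibility; see [1].
- Time reversal of piecewise deterministic processes is studied in [8]. Term-by-term reversal of a jump expansion is used for bouncy particle samplers in [5, Appendix A] and [10, Appendix C.1].
- The idea of letting $S$ sweep out an interval and then making one jump comes from the uniqueness proof in [2], which uses a large jump of $X$. We use an extra jump. Its rate can be compared directly with $dS/dt$, which reduces the density estimate to a substitution in an integral.

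## 2. Expansion in the number of extra jumps

All test functions below are nonnegative and Borel, so Tonelli's theorem justifies every interchange of sums and integrals.

The *free path* from $(y,s)$ is the motion without extra jumps:
$$
y_t=y+X_t,\qquad s_t=s+\int_0^tW(y_r)\,dr .
$$
Define two kernels by
$$
Q_tf(y,s)=\mathbb E\Big[e^{-\int_0^t\lambda(y_r,s_r)\,dr}f(y_t,s_t)\Big],\qquad
Jf(y,s)=\int_{\mathbb T}q(y,s,x)f(x,s)\,dx .
$$
Then
$$
P_t=Q_t+\sum_{n\ge1}\ \int_{0<t_1<\dots<t_n<t}Q_{t_1}J\,Q_{t_2-t_1}J\cdots J\,Q_{t-t_n}\;dt_1\cdots dt_n . \tag{1}
$$

To see this, condition on $X$. By construction, the probability of exactly $n$ extra jumps in $[0,t]$, at times in $dt_1,\dots,dt_n$ and with destinations in $dx_1,\dots,dx_n$, is
$$
e^{-\int_0^t\lambda(Y_r,S_r)\,dr}\prod_{i=1}^n q(Y_{t_i-},S_{t_i},x_i)\,dt_i\,dx_i ,
$$
where $(Y,S)$ is the path determined by these data. The jump times of $X$ form a countable set and can be ignored in the $dt_i$ integrals. Now average over $X$. Its increments on the intervals cut out by the fixed times $t_i$ are independent and stationary, which gives the $n$th term of (1).

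## 3. Stationarity

Consider the pairing
$$
\langle f,g\rangle=\iint f(y,s)\,g(y,-s)\,e^{-\pi s^2}\,dy\,ds=\langle g,f\rangle .
$$

**Lemma 1.** *We have $\langle Jf,g\rangle=\langle f,Jg\rangle$ and $\langle Q_tf,g\rangle=\langle f,Q_tg\rangle$.*

*Proof.* The first identity follows from $q(y,s,x)=q(x,-s,y)$ by the substitution $(y,s,x)\mapsto(x,-s,y)$.

For the second, write
$$
\langle Q_tf,g\rangle=\iint\mathbb E\big[f(y_t,s_t)\,g(y_0,-s_0)\,e^{-H}\big]\,dy\,ds,
\qquad H=\pi s_0^2+\int_0^t\lambda(y_r,s_r)\,dr. \tag{2}
$$
Replacing the path $(y_r,s_r)_{0\le r\le t}$ by its *reversal* $(y_{t-r},-s_{t-r})_{0\le r\le t}$ exchanges the roles of $f$ and $g$. It therefore suffices to check that reversal preserves both $H$ and the distribution of the path under $dy\,ds\otimes\mathbb P$.

*Reversal preserves $H$.* Since $a_+-(-a)_+=a$ and $\int W=0$,
$$
\lambda(y,s)-\lambda(y,-s)=2\pi s\,W(y).
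$$
Integrate this along the free path, on which $ds_r=W(y_r)\,dr$. The result is
$$
\pi s_0^2+\int_0^t\lambda(y_r,s_r)\,dr=\pi s_t^2+\int_0^t\lambda(y_r,-s_r)\,dr. \tag{3}
$$
The right side is the value of $H$ on the reversed path.

*Reversal preserves the distribution.* The reversed path is the free path started at $(y_t,-s_t)$ and driven by $X^*_r=X_{t-r}-X_t$. For fixed $X$, the map $(y,s)\mapsto(y_t,-s_t)$ has the form $(y,s)\mapsto(y+a,\,-s-b(y))$, so it preserves $dy\,ds$. Also, $X^*$ has the same law as $X$ on $[0,t]$, because the increments of $X$ are independent, stationary and symmetric. (Here we take the right-continuous version of $X^*$. This changes no time integral and, almost surely, neither endpoint.) Integrating first over $(y,s)$ and then over $X$ proves the claim. ∎

**Proof of (a).** By Lemma 1, moving a product in (1) to the other side of the pairing reverses the order of its factors. The substitution $t_i\mapsto t-t_{n+1-i}$ restores the order. Hence
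$$
\langle P_tf,g\rangle=\langle f,P_tg\rangle . \tag{4}
$$
Take $g=1$. Since $P_t1=1$, we get $\int P_tf\,dm=\int f\,dm$. ∎

## 4. Uniqueness

Assume now that $X_1$ mod $2\pi$ has full support. The open sets $\{W>0\}$ and $D=\{W<0\}$ are both nonempty.

**Lemma 2.** *For every starting point and every $c\in\mathbb R$, the free path satisfies $\mathbb P(\sup_t s_t>c)>0$.*

*Proof.* Choose $a\in\mathbb T$ and $b,\varepsilon>0$ such that $W\ge b$ within distance $3\varepsilon$ of $a$. By right-continuity, there is $\delta>0$ with $p=\mathbb P(\sup_{r\le\delta}|X_r|\le\varepsilon)>0$.

Call the interval $[k\delta,(k+1)\delta]$ *good* if $|X_r-X_{k\delta}|\le\varepsilon$ throughout it and $X_{k\delta}\,(X_{(k+1)\delta}-X_{k\delta})\le0$. By symmetry, each interval is good with conditional probability at least $p/2$ given the past. If the first $n$ intervals are good, then by induction $|X_{k\delta}|\le\varepsilon$ for all $k\le n$. Hence $\mathbb P(\sup_{r\le n\delta}|X_r|\le2\varepsilon)\ge(p/2)^n$.

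By full support and independence of increments, it follows that with positive probability $y_1$ is within $\varepsilon$ of $a$ and $|X_r-X_1|\le2\varepsilon$ on $[1,1+n\delta]$. On this event $s_{1+n\delta}\ge s-\|W\|_\infty+bn\delta$, which exceeds $c$ for large $n$. ∎

Put $G=\int_0^\infty e^{-t}Q_t\,dt$. Then $0<G1\le1$ everywhere. Keeping only the term $n=1$ in (1) gives
$$
\int_0^\infty e^{-t}P_t\,dt\ \ge\ GJG. \tag{5}
$$

**Lemma 3.** *Let $h\ge0$ be bounded. If $GJh(y,s)=0$ at some point $(y,s)$, then $h=0$ Lebesgue-almost everywhere on $D\times(s_+,\infty)$.*

*Proof.* Let $\varphi(v)=v_+\int_Dh(x,v)\,dx$. For all $(z,v)\in\mathbb T\times\mathbb R$,
$$
W(z)\,\varphi(v)\le Jh(z,v).
$$
This is trivial for $v\le0$. For $v>0$ it holds because $q(z,v,x)\ge vW(z)$ when $x\in D$.

The exponential weights in $G$ are strictly positive. So the hypothesis implies that $\int_0^\infty Jh(y_r,s_r)\,dr=0$ almost surely along the free path from $(y,s)$. Therefore, almost surely, for all $t$,
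$$
\int_s^{s_t}\varphi(v)\,dv=\int_0^t\varphi(s_r)\,W(y_r)\,dr\le\int_0^tJh(y_r,s_r)\,dr=0 .
$$
The first equality is the chain rule when $\varphi$ is continuous, and it extends to locally bounded Borel $\varphi$ by the monotone class theorem. Since $\varphi\ge0$, Lemma 2 now gives $\int_s^c\varphi(v)\,dv=0$ for every $c>s$. This proves the lemma. ∎

**Proof of (b).** Suppose that $\mu\ne m$ is a stationary probability measure, and let $\mu-m=\rho_1-\rho_2$ be the Jordan decomposition. The measures $\rho_1$ and $\rho_2$ have equal mass, so both are nonzero.

Both are also stationary. Indeed, $\rho_1P_t$ is a positive measure dominating $(\mu-m)P_t=\mu-m$, so it dominates $\rho_1$. It has the same mass as $\rho_1$, so it equals $\rho_1$. The same argument applies to $\rho_2$.

Since $\rho_1\perp\rho_2$, there is a Borel partition $\mathbb T\times\mathbb R=A_1\cup A_2$ with $\rho_i(A_i)=0$. Put $h_i=G\mathbf 1_{A_i}$. By stationarity and (5),
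$$
0=\rho_i(A_i)\ge\int GJh_i\,d\rho_i ,
$$
so each $GJh_i$ vanishes at some point. By Lemma 3, both $h_1$ and $h_2$ vanish almost everywhere on $D\times(c,\infty)$ for some $c$. This set has positive Lebesgue measure, whereas $h_1+h_2=G1>0$ everywhere. This is a contradiction. ∎

**Remark.** Part (b) needs some assumption on $X$. If $X\equiv0$ and $W(y)=0$, then the point mass at $(y,0)$ is also stationary.
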